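\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\oqt}{(\frac{-1,-1}{F})}
\newcommand{\CK}{\operatorname{CK}_1}
\newcommand{\NK}{\operatorname{NK}_1}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\mychar}{\operatorname{char}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Normal maximal subgroups of crossed products]{On normal maximal
subgroups of the multiplicative group of a crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

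\begin{abstract}
It has been conjectured that a noncommutative division algebra $D$, finite
dimensional over its center $F$, can satisfy $D^*=F^*D'$ only if it is a
quaternion algebra. This is known for tensor products of cyclic algebras. We
prove it for all crossed products of prime power degree, in any characteristic
and with no assumption on roots of unity. We also prove it for algebras of odd
prime power degree which become symbol algebras over a quadratic extension.
The general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division algebra of degree $n>1$ over its center $F$, and let $D'$
be the derived group of $D^*$. The group
$$
\CK(D)\ =\ \operatorname{coker}\big(K_1(F)\to K_1(D)\big)\ =\ D^*/F^*D'
$$
is abelian of bounded exponent. It is therefore nontrivial exactly when $F^*$
lies in a normal maximal subgroup of $D^*$. It is trivial for Hamilton's
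quaternions, and Hazrat, Mahdavi-Hezavehi and Mirzaii \cite{hmm} conjectured
that it is trivial only for quaternion algebras.

Hazrat and Vishne \cite{hv} proved the conjecture for tensor products of cyclic
algebras: among these, $\CK(D)$ vanishes only for $\oqt$ with $F$ real
pythagorean. This is the earlier result closest to ours. Hazrat and Wadsworth
\cite{nk1} proved the conjecture when $F$ is finitely generated and not
algebraic over some subfield. They worked with the quotient
$$
\NK(D)\ =\ \Nrd(D^*)\big/F^{*n}
$$
of $\CK(D)$, and we shall do the same. Larger abelian quotients of $D^*$ were
studied by Keshavarzipour and Mahdavi-Hezavehi \cite{km}, and in \cite{hw}. It
is shown in \cite{hw} that if $n>2$ and $D^*$ has no normal maximal subgroup at
all, then there are noncyclic division algebras of prime degree over $F$. The
proof uses the vanishing of $\CK(M_t(D))$ for all $t$, which makes $F^*$ nearly
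divisible. That argument is not available when one knows only that $\CK(D)=1$.

In this note we treat crossed products of prime power degree, with an arbitrary
Galois group. These need not be tensor products of cyclic algebras; Albert's
noncyclic algebras of degree and exponent $4$ \cite{albert4} are examples. The
natural approach is induction, replacing $D$ by the centralizer of a cyclic
subfield of prime degree. Roots of unity get in the way of carrying the
condition $\NK(D)=1$ through this step. We replace it by a weaker condition
which does pass to the centralizer.

The paper is arranged as follows. Section~\ref{nk} reduces the problem to prime
power degree and deals with the case where the characteristic divides the
degree. Section~\ref{crossed} contains the induction. In Section~\ref{quad} we
consider algebras which are known to be crossed products only after a quadratic
extension of the center.

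Call a finite field extension $E/F$ \emph{subnormal} if there is a chain
$F=K_0\subseteq K_1\subseteq\dots\subseteq K_s=E$ with each $K_{i+1}$ normal
over $K_i$. The three sections together give:

\begin{theorem}\label{main}
Let $D$ be a division algebra with center $F$, let $p$ be a prime dividing
$\deg(D)$, and let $D_p$ be the $p$-primary component of $D$, of degree $q$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\mychar(F)=p$;
\item[(ii)] $D_p$ has a maximal subfield which is subnormal over $F$ $($for
instance, $D_p$ is a crossed product$)$;
\item[(iii)] $p$ is odd, and there is a separable quadratic extension $L/F$,
with $\mu_q\subseteq L$, such that $D_p\otimes_FL$ is a tensor product of
symbol algebras.
\end{enumerate}
Then $D^*$ has a normal subgroup of index $p$ containing $F^*$, unless $p=2$,
$F$ is real pythagorean, and $D_2\cong\oqt$. If {\rm(ii)} holds and
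$\mu_{p^j}\subseteq F$ for every $j$, then there are at least $p+1$ such
subgroups.
\end{theorem}

In particular the conjecture holds for every crossed product whose group is
nilpotent. Further cases are listed in Cor.~\ref{cases}.

Th.~\ref{main} is a partial result. We have not been able to prove the
conjecture for arbitrary division algebras, and the smallest degrees left open
are $7$, $8$ and $9$. Nor do we decide whether noncyclic division algebras of
prime degree exist.

All division algebras below are finite dimensional over their centers. We write
$\mu_m\subseteq F$ to say that $F$ contains a primitive $m$-th root of unity. A
field is \emph{real pythagorean} if $-1$ is not a square in it and every sum of
squares is a square. For a multiplicative abelian group $W$, the subgroup of
$m$-th powers is $W^m$.

\section{The group $\NK$ and the primary components}\label{nk}

We use one standard formula for reduced norms (see \cite{draxl}, \S22). If $A$
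is a central simple $F$-algebra, $K$ is a subfield of $A$ containing $F$, and
$C$ is the centralizer of $K$ in $A$, then
\begin{equation}\label{tower}
\Nrd_A(c)\ =\ N_{K/F}\big(\Nrd_C(c)\big)\qquad\text{for all }c\in C.
\end{equation}

\begin{lemma}\label{primary}
Let $D$ be a division algebra with center $F$, and let $D_p$ be its $p$-primary
component. If $\NK(D_p)$ is nontrivial, then $D^*$ has a normal subgroup of
index $p$ containing $F^*$. If $\NK(D_p)$ is not cyclic, then it has at least
$p+1$ such subgroups.
\end{lemma}

\begin{proof}
Write $n=\deg(D)=qm$, with $q=\deg(D_p)$ and $p\nmid m$. For $a\in D_p$ we have
$\Nrd_D(a)=\Nrd_{D_p}(a)^m$. So the $m$-th power map induces a homomorphism
$\NK(D_p)\to\NK(D)$. This is injective, because $x^m\in F^{*n}\subseteq F^{*q}$
implies $x\in F^{*q}$.

The group $\NK(D)$ has bounded exponent, so it is a direct sum of cyclic groups
of prime power order. If $\NK(D_p)$ is nontrivial, then at least one summand is
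a nontrivial $p$-group. If $\NK(D_p)$ is not cyclic, then at least two are.
Thus $\NK(D)$ maps onto $\Z/p\Z$, respectively onto $(\Z/p\Z)^2$. The lemma
follows, since the reduced norm maps $D^*/F^*$ onto $\NK(D)$.
\end{proof}

\begin{proposition}\label{charp}
Let $D$ be a division algebra of degree $n$ with center $F$. If $\mychar(F)=p$
divides $n$, then $\Nrd(D^*)\not\subseteq F^{*p}$. Hence $\NK(D)\ne1$.
\end{proposition}

\begin{proof}
The Brauer group of a perfect field of characteristic $p$ has no $p$-torsion.
So $F$ is imperfect, and it has a nonzero derivation $\partial$. Choose $a\in D$
with $\Trd(a)\ne0$, and let $P(t)$ be the reduced characteristic polynomial of
$a$. The coefficient of $t^{n-2}$ in $P'(t)$ is $-(n-1)\Trd(a)$, so $P'\ne0$.

Suppose that all reduced norms are $p$-th powers. Then
$P(c)=\Nrd(c-a)\in F^p$ for every $c\in F$. Hence
$$
0\ =\ \partial(P(c))\ =\ P^\partial(c)+P'(c)\,\partial(c),
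$$
where $P^\partial$ is obtained by applying $\partial$ to the coefficients of
$P$. Letting $c$ run through the infinite field $F^p$, we get $P^\partial=0$.
Therefore $P'(c)=0$ whenever $\partial(c)\ne0$. There are infinitely many such
$c$, which contradicts $P'\neq 0$.
\end{proof}

\section{Crossed products---passage to the centralizer}\label{crossed}

In this section $p$ is a prime, $\mychar(F)\ne p$, and $D$ is a division algebra
with center $F$ whose degree $n>1$ is a power of $p$. We call a subgroup $W$ of
$F^*$ \emph{admissible for $D$} if
\begin{enumerate}
\item[(a)] $F^*/W$ has no element of order $p$;
\item[(b)] $\Nrd(D^*)\subseteq WF^{*n}$;
\item[(c)] either $W=W^p$, or $\mu_p\subseteq F$ and $|W/W^p|=p$.
\end{enumerate}
By (a), $W$ contains every root of unity in $F$ of $p$-power order. In
particular,
\begin{equation}\label{sign}
(-1)^{p-1}\in W.
\end{equation}
Our aim is the following theorem:

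\begin{theorem}\label{key}
Suppose that $D$ has a maximal subfield which is subnormal over $F$, and that
some subgroup of $F^*$ is admissible for $D$. Then $p=2$ and $D\cong\oqt$.
\end{theorem}

The proof needs two lemmas. Before giving them we show how admissible subgroups
arise.

\begin{proposition}\label{exist}
There is an admissible subgroup for $D$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\NK(D)$ is trivial;
\item[(ii)] $\NK(D)$ is cyclic and $\mu_{p^j}\subseteq F$ for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $W$ be the group of all roots of unity in $F$ of $p$-power order.
Conditions (a) and (b) are clear. If $\mu_p\not\subseteq F$ then $W=1$, and
otherwise $W$ is finite cyclic or divisible. So (c) holds.

(ii) Write $\Nrd(D^*)=\langle u\rangle F^{*n}$, and put
$$
W\ =\ \{\,f\in F^*\mid f^{p^j}\in\langle u\rangle\text{ for some }j\ge0\,\}.
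$$
Again (a) and (b) are clear. Since $W$ contains $\mu_{p^j}$ for every $j$, its
torsion subgroup lies in $W^p$. A finitely generated subgroup of $W$ has
torsion-free rank at most $1$, so its image in $W/W^p$ is cyclic. Hence
$|W/W^p|\le p$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{ascent}
Suppose that $n>p$ and that $W$ is admissible for $D$. Let $K$ be a subfield of
$D$ which is cyclic of degree $p$ over $F$, let $C$ be the centralizer of $K$
in $D$, and put
$$
V\ =\ \{\,k\in K^*\mid N_{K/F}(k)\in W\,\}.
$$
Then $V$ is admissible for $C$, and $W\subseteq V^p$.
\end{lemma}

\begin{proof}
Write $N=N_{K/F}$, $\Gal(K/F)=\langle\sigma\rangle$ and $m=n/p$. The division
algebra $C$ has center $K$ and degree $m$. The group $V$ is stable under
$\sigma$ and contains $W$.

The norm embeds $K^*/V$ in $F^*/W$, so $V$ satisfies (a). Let $c\in C^*$. By
\eqref{tower} and (b) we have $N(\Nrd_C(c))=wf^n$ with $w\in W$ and $f\in F^*$.
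Then $\Nrd_C(c)f^{-m}$ has norm $w$, so $\Nrd_C(c)\in VK^{*m}$. Thus $V$
satisfies~(b).

Now take $k\in K^*$. Then $N(k)^m=\Nrd_D(k)=wf^n$ for some $w\in W$ and
$f\in F^*$, that is, $N(k/f)^m\in W$. By (a), $k/f\in V$. This shows that
\begin{equation}\label{VF}
K^*\ =\ VF^*.
\end{equation}
By Hilbert's Th.~90 and \eqref{VF}, the kernel of $N$ is
$V^{\sigma-1}=\{\sigma(v)/v\mid v\in V\}$. As $N(W)=W^p$, the norm induces an
injection
\begin{equation}\label{inj}
V\big/WV^{\sigma-1}\ \hookrightarrow\ W/W^p.
\end{equation}

We claim that $W\subseteq V^p$. This is clear if $W=W^p$. Otherwise
$\mu_p\subseteq F$, so $K=F(\theta)$ with $\theta^p=a\in F^*\setminus F^{*p}$.
By \eqref{VF} we may multiply $\theta$ by an element of $F^*$ and assume that
$\theta\in V$. Then $(-1)^{p-1}a=N(\theta)\in W$, so $a\in W$ by \eqref{sign}.
Since $a\notin W^p$ and $|W/W^p|=p$, we obtain
$$
W\ =\ \langle a\rangle W^p\ =\ \langle\theta^p\rangle W^p\ \subseteq\ V^p,
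$$
as claimed.

It remains to prove (c) for $V$. Let $X=V/V^p$, written additively. This is a
vector space over $\Z/p\Z$ on which $(\sigma-1)^p=0$. Consequently,
\begin{equation}\label{nak}
\text{if $Y$ is a $\sigma$-stable subspace and $X=Y+(\sigma-1)X$, then $X=Y$.}
\end{equation}
Because $W\subseteq V^p$, the group $X/(\sigma-1)X$ is a quotient of
$V/WV^{\sigma-1}$. By \eqref{inj} its order is at most $|W/W^p|$. We distinguish
three cases.

If $W=W^p$, then $X=(\sigma-1)X$, so $X=0$ by \eqref{nak}.

Suppose that $W\ne W^p$ and $p$ is odd. With $\theta$ as above, $N(\theta)=a$
generates $W/W^p$. By \eqref{inj}, $\theta$ generates $V/WV^{\sigma-1}$. So
$X=Y+(\sigma-1)X$, where $Y$ is spanned by the class of $\theta$. Moreover
$\sigma(\theta)/\theta\in\mu_p\subseteq W\subseteq V^p$, so $Y$ is
$\sigma$-stable. By \eqref{nak}, $|X|=|Y|\le p$.

Finally suppose that $W\ne W^p$ and $p=2$. For $v\in V$ we have
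$\sigma(v)/v=N(v)v^{-2}\in WV^2=V^2$. Thus $(\sigma-1)X=0$, and $|X|\le2$.

In the last two cases $\mu_p\subseteq F\subseteq K$. So (c) holds in all three.
\end{proof}

\begin{lemma}\label{base}
If $D$ is cyclic of degree $p$ and $W$ is admissible for $D$, then $p=2$ and
$D\cong\oqt$.
\end{lemma}

\begin{proof}
Write $D=(K/F,\sigma,b)$, and let $y$ be the standard generator, with $y^p=b$.
Since $\Nrd(y)=(-1)^{p-1}b$, condition (b) and \eqref{sign} give
$b\in WF^{*p}$. As $D$ is not split, $b$ is not a norm from $K$. In particular
$b\notin F^{*p}$, so $W\ne W^p$. By (c), $\mu_p\subseteq F$ and the group
$WF^{*p}/F^{*p}$ has order $p$.

Write $K=F(\theta)$ with $\theta^p=a\in F^*\setminus F^{*p}$. From
$\Nrd(\theta)=(-1)^{p-1}a$ we get $a\in WF^{*p}$ as before. Hence
$b\in\langle a\rangle F^{*p}$. If $p$ were odd, then $a=N_{K/F}(\theta)$ would
be a norm from $K$, and so would $b$. Therefore $p=2$, and
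$$
D\ \cong\ \Big(\frac{a,a}F\Big)\ \cong\ \Big(\frac{a,-1}F\Big).
$$
It follows that $-1\notin F^{*2}$. Since $-1\in W$, both $-1$ and $a$ represent
the nontrivial element of $WF^{*2}/F^{*2}$. So $D\cong\oqt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $E$ be a maximal subfield of $D$ which is subnormal over $F$. Each normal
step from $F$ to $E$ has degree a power of $p\ne\mychar(F)$, so it is Galois and
its group is a $p$-group. Refining the chain, we get
$$
F=K_0\subset K_1\subset\dots\subset K_r=E,
$$
with each $K_{i+1}$ cyclic of degree $p$ over $K_i$. We argue by induction on
$r$. The case $r=1$ is Lemma~\ref{base}.

Suppose that $r>1$. Let $W$ be admissible for $D$, put $K=K_1$, and let $C$ and
$V$ be as in Lemma~\ref{ascent}. The field $E$ is a maximal subfield of $C$,
subnormal over $K$, and $V$ is admissible for $C$. By induction, $p=2$ and
$C\cong(\frac{-1,-1}K)$. However, $-1\in W\subseteq V^2\subseteq K^{*2}$, so
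this quaternion algebra is split. That is impossible, since $C$ is a division
algebra. Hence $r>1$ does not occur.
\end{proof}

\begin{corollary}\label{nkcrossed}
Suppose that $D$ has a maximal subfield which is subnormal over $F$.
\begin{enumerate}
\item[(i)] $\NK(D)$ is trivial if and only if $F$ is real pythagorean and
$D\cong\oqt$.
\item[(ii)] If $\mu_{p^j}\subseteq F$ for every $j$, then $\NK(D)$ is not
cyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\NK(D)=1$, then $D\cong\oqt$ by Prop.~\ref{exist}(i) and Th.~\ref{key}.
In particular $-1\notin F^{*2}$. The reduced norms of $\oqt$ are the sums of
four squares, so they are all squares if and only if every sum of squares is a
square. This gives both implications.

(ii) If $\NK(D)$ were cyclic, then Prop.~\ref{exist}(ii) and Th.~\ref{key} would
give $p=2$ and $D\cong\oqt$. This algebra is split, as $\mu_4\subseteq F$.
\end{proof}

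\begin{example}
Two generators can be enough in (ii). For the symbol algebra $D=(x,y)_n$ over
$F=\mathbb C((x))((y))$, both $x$ and $y$ are reduced norms, and
$\NK(D)=F^*/F^{*n}\cong(\Z/n\Z)^2$.

The hypothesis on roots of unity in (ii) cannot be dropped. Let $p$ be odd, let
$\ell\neq p$ be a prime with $p\nmid\ell-1$, and let $D$ be a division algebra
of degree $n$ over $F=\mathbb Q_\ell$. Then $D$ is cyclic and its reduced norm
is onto, so $\NK(D)=F^*/F^{*n}\cong\Z/n\Z$.
\end{example}

\section{Algebras which become symbol algebras over a quadratic
extension}\label{quad}

In this section we make no assumption on the subfields of $D$ itself. Instead we
show that, for the algebras in Th.~\ref{main}(iii), the equality $\NK(D)=1$
would force $D$ to be a crossed product. The linear relation used in the proof
goes back to Bass and Tate \cite{bt}. Corestriction from a quadratic extension
was used in a similar way by Mammone and Tignol \cite{mt} to show that dihedral
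algebras are cyclic.

Let $L$ be a field containing a primitive $m$-th root of unity $\omega$, with
$m$ odd. We write $(x,y)_{\omega}$ for the symbol algebra over $L$ with
generators $i,j$ and relations $i^m=x$, $j^m=y$, $ij=\omega ji$. Its class
$[x,y]_\omega$ in the additively written Brauer group is bimultiplicative and
alternating in $x,y$, and it satisfies
$$
[x,1-x]_\omega=0,\qquad [x,y]_{\omega^{-1}}=-[x,y]_\omega .
$$
If $L/F$ is finite separable, and $\omega$ and $c$ lie in $F^*$, then we have
the projection formula $\cores_{L/F}[x,c]_\omega=[N_{L/F}(x),c]_\omega$. For
these facts see \cite{draxl} or \cite{gs}.

\begin{theorem}\label{quadratic}
Let $D$ be a division algebra with center $F$ whose degree $n>1$ is a power of
an odd prime $p$. Let $L/F$ be a separable quadratic extension with
$\mu_n\subseteq L$. If $D_L=D\otimes_FL$ is a tensor product of symbol algebras,
then $\NK(D)\ne1$.
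\end{theorem}

\begin{proof}
Suppose that $\Nrd(D^*)=F^{*n}$. Let $\tau$ be the nontrivial automorphism of
$L/F$, and write $N=N_{L/F}$. Embed $L$ in $M_2(F)\subseteq M_2(D)$. The
centralizer of $L$ in $M_2(D)$ is $D_L$, and $M_2(D)$ has the same reduced norms
as $D$. So \eqref{tower} gives
\begin{equation}\label{np}
N\big(\Nrd(D_L^*)\big)\ \subseteq\ F^{*n}.
\end{equation}

The automorphism group of $\mu_n$ is cyclic. Hence $\tau$ either fixes $\mu_n$
or acts on it by inversion. In the second case $F^*$ has no $p$-torsion.

Let $(x,y)_\omega$ be one of the tensor factors of $D_L$, of degree $m$. Its
generator $i$ has reduced norm $x^{n/m}$ in $D_L$. By \eqref{np},
$N(x)=\zeta f^m$, where $f,\zeta\in F^*$ and $\zeta^{n/m}=1$. If $\tau$ fixes
$\mu_n$, then $\zeta$ is an $m$-th power in $F$. If $\tau$ inverts $\mu_n$, then
$\zeta=1$. The same argument applies to $y$. So in both cases
\begin{equation}\label{norms}
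N(x),\ N(y)\ \in\ F^{*m}.
\end{equation}

Assume first that $\tau$ inverts $\mu_n$. By \eqref{norms}, $\tau$ sends
$[x,y]_\omega$ to
$$
[\tau(x),\tau(y)]_{\omega^{-1}}\ =\ [x^{-1},y^{-1}]_{\omega^{-1}}
\ =\ -[x,y]_\omega .
$$
This holds for every factor, so $\tau$ sends $[D_L]$ to $-[D_L]$. But $[D_L]$ is
fixed by $\tau$ and has odd order, so $[D_L]=0$. This is impossible, since a
quadratic extension cannot split a division algebra of odd degree $n>1$.

Assume now that $\mu_n\subseteq F$. We claim that for every factor there are
$c,d\in F^*$ with
\begin{equation}\label{core}
\cores_{L/F}[x,y]_\omega\ =\ 2\,[d,c]_\omega\qquad\text{in }\Br(F).
\end{equation}
If one of $x$, $y$, $y/x$ lies in $F$, then the left side is $0$ by the
projection formula and \eqref{norms}, and we take $c=d=1$. Otherwise $\{x,y\}$
is an $F$-base of $L$, and $1=cx+dy$ with $c,d\in F$ both nonzero. In $\Br(L)$
we then have
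$$
0\ =\ [cx,dy]_\omega\ =\ [x,y]_\omega+[x,d]_\omega+[c,y]_\omega+[c,d]_\omega .
$$
The corestrictions of $[x,d]_\omega$ and $[c,y]_\omega$ vanish by \eqref{norms},
and that of $[c,d]_\omega$ is $2[c,d]_\omega$. This proves \eqref{core}.

Let $B$ be the tensor product of the $F$-algebras $(d,c)_\omega$, one for each
factor of $D_L$. Adding the equations \eqref{core}, we get $2[D]=2[B]$. Both
classes have odd order, so $[D]=[B]$. As $\deg(B)=n$, it follows that
$D\cong B$. The first generators of the factors of $B$ generate a maximal
subfield which is a Kummer extension of $F$. So $D$ is a crossed product of odd
prime power degree with $\NK(D)=1$, contrary to Cor.~\ref{nkcrossed}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\mychar(F)=p$, then $\NK(D_p)\ne1$ by Prop.~\ref{charp}. So assume that
$\mychar(F)\ne p$. In case (ii), Cor.~\ref{nkcrossed} shows that $\NK(D_p)\ne1$
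apart from the stated exception. It also shows that $\NK(D_p)$ is not cyclic
when $\mu_{p^j}\subseteq F$ for every $j$. In case (iii), $\NK(D_p)\ne1$ by
Th.~\ref{quadratic}. Now apply Lemma~\ref{primary}.
\end{proof}

\begin{corollary}\label{cases}
Let $D$ be a division algebra of degree $n>2$ with center $F$. Then $\CK(D)$ is
nontrivial in each of the following cases:
\begin{enumerate}
\item[(i)] $D$ is a crossed product with nilpotent group;
\item[(ii)] $D$ is a crossed product with supersolvable group, and
$n\not\equiv2\pmod4$;
\item[(iii)] some primary component of $D$ has degree $3$, $4$ or $5$, or has
degree $8$ and exponent $2$;
\item[(iv)] the absolute Galois group of $F$ is a pro-$p$ group.
\end{enumerate}
\end{corollary}

\begin{proof}
By Th.~\ref{main}(i) we may assume that $\mychar(F)\nmid n$. By
Th.~\ref{main}(ii) it is then enough to find a primary component of degree
greater than $2$ which has a subnormal maximal subfield.

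Suppose that $E$ is a maximal subfield of $D$ which is Galois over $F$, and that
$\Gal(E/F)$ has a normal $p$-complement $H$. The fixed field $E^H$ is Galois
over $F$ of degree $\deg(D_p)$. It splits $D_p$, because $E$ does and
$[E:E^H]$ is prime to $p$. So $D_p$ is a crossed product. A nilpotent group has
a normal $p$-complement for every $p$, and a supersolvable group has one for the
least prime dividing its order. This proves (i) and (ii).

For (iii), division algebras of degree $3$ and $4$ are crossed products by
theorems of Wedderburn and Albert (\cite{albert}, Ch.~XI). Those of degree $5$
are cyclic by a recent theorem of Belmans and Van den Bergh (\cite{bvdb},
Th.~A), and those of degree $8$ and exponent $2$ are crossed products by a
theorem of Rowen \cite{rowen}.

In (iv), $n$ is a power of $p$. Every finite separable extension of $F$ is
subnormal, since every subgroup of a finite $p$-group is subnormal. So any
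separable maximal subfield will do.
\end{proof}

\begin{remark}
Every division algebra of degree a power of $p$ acquires a subnormal maximal
subfield after an extension of degree prime to $p$. What is missing for the full
conjecture is a way to descend along such an extension. Th.~\ref{quadratic} does
this in one situation, using the fact that $1$, $x$ and $y$ are linearly
dependent over $F$. We know of no substitute for this relation in extensions of
higher degree.
\end{remark}

\end{document}
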